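\documentclass[12pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{block}[theorem]{}

\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\Cob}{\mathcal{C}ob}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bd}{\operatorname{Bd}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{\large\bf A UNIVERSAL INVARIANT OF NON-ORIENTABLE AND STRUCTURED
FOUR-DIMENSIONAL 2-HANDLEBODIES AND THREE-MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bobtcheva and Piergallini identified oriented 4-dimensional 2-handlebodies, up to
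2-deformations, with the morphisms of a braided category freely generated by a Hopf algebra. We
remove the orientability hypothesis and allow any tangential structure, such as spin, pin,
spin$^c$ or a principal bundle. The Hopf algebra becomes graded by a group, and two of its axioms
change on the orientation-reversing components. Passing to boundaries, we obtain an explicit
finite presentation of the category of all connected 3-dimensional cobordisms between connected
surfaces with one boundary circle, orientable or not. This solves the unoriented version of
Kerler's problem. We also prove that finitely many generators never suffice once 3-handles are
allowed.
\end{abstract}

\section{Introduction}

The punctured torus is a Hopf algebra in the braided category of oriented 3-dimensional
cobordisms between connected surfaces with one boundary circle \cite{CY}. Kerler \cite{Ke} proved
that this Hopf algebra and a few further morphisms generate the category, and he asked for a
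complete list of relations. Bobtcheva and Piergallini \cite{BP1} found the answer for closed
manifolds by going up one dimension. They proved that connected oriented 4-dimensional
2-handlebodies, up to 2-deformations, correspond bijectively to the closed morphisms of the braided
category $\cH^r$ freely generated by a unimodular ribbon Hopf algebra. Two more relations then give
the closed oriented 3-manifolds. Here a 2-deformation is a sequence of handle moves involving no
handle of index greater than 2, and a closed morphism is an endomorphism of the unit object. Both
bijections were later extended to equivalences of categories \cite{BP2}. Beliakova, Bobtcheva,
De Renzi and Piergallini \cite{BBDP} gave a direct proof and deduced the presentation announced by
Habiro.

These results concern oriented manifolds with no further structure. It is suggested in \cite{BP1}
that a group-graded Hopf algebra should describe the manifolds with flat bundles of \cite{Vi}.
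There are quantum invariants refined by cohomology classes and spin structures \cite{BD}, and
unoriented field theories are studied in \cite{BBCJW,OT}. There are also versions of Kirby calculus
for non-orientable 3-manifolds \cite{FR,Ro} and for 3-manifolds mapped to a classifying space
\cite{HW}. To our knowledge, no presentation by a Hopf algebra has been given in any of these
settings.

\medskip

We treat all of them together. By a \emph{twisted group} we mean a locally contractible
topological group $G$ with a continuous homomorphism $w:G\to\{\pm1\}$ and a central element
$z\in\ker w$ such that $z^2=1$. Like the symmetry types of \cite{FH}, it defines a notion of
$G$-structure on manifolds (see \ref{structures}). The main examples are the following.
\begin{center}
\begin{tabular}{llll}
$G$ & $w$ & $z$ & $G$-structure\\ \hline
$\{1\}$ & trivial & $1$ & orientation\\
$O(1)=\{1,\tau\}$ & onto & $1$ & none\\
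$\mathbb Z_2$ & trivial & $\neq1$ & spin\\
$\mathbb Z_2\times\mathbb Z_2$, resp.\ $\mathbb Z_4$ & onto & $\neq1$ & $\Pin^+$, resp.\ $\Pin^-$\\
$U(1)$ & trivial & $-1$ & spin$^c$\\
any group & trivial & $1$ & orientation and principal $G$-bundle
\end{tabular}
\end{center}

In Section \ref{Ksec} we define the category $\cK(G)$ of relative 4-dimensional 2-handlebodies
with $G$-structure, up to 2-deformations. In Section \ref{Hsec} we define the braided category
$\cH(G)$ freely generated by a \emph{ribbon Hopf $G$-algebra} $\{H_g\}_{g\in G}$. Its axioms are
those of \cite{BP1}, except that the ribbon element $v$ lies in $H_z$, and that for $w(g)=-1$ the
centrality of $v$ and the axiom (r10) of \cite{BP1} are replaced by
$$x\,v=v^{-1}x,\qquad \mu\circ\gamma^{-1}\circ\Delta_g=\Delta_g .$$
Here $\gamma$ is the braiding and $\mu$ multiplies by the copairing $\sigma$. If $G$ is not
discrete, each path in $G$ contributes a group-like element. The presentation is finite when $G$ is
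finite.

\begin{theorem}\label{main}
For every twisted group $G$ there is an isomorphism of braided monoidal categories
$\Phi:\cH(G)\to\cK(G)$.
\end{theorem}

The trivial group gives the theorem of \cite{BP1,BP2,BBDP}. The closed morphisms of $\cH(O(1))$
classify all connected 4-dimensional 2-handlebodies up to 2-deformations, the orientable ones being
taken with an orientation.

\medskip

We now pass to boundaries. Write $l$ and $L_g$ for the cointegral and the integrals, and let
$\partial^\star\cH(G)$ be the quotient of $\cH(G)$ by
\begin{equation}(l\ot\id)\circ\sigma=L_1.\tag{d1}\end{equation}
The boundary of a morphism $X\to Y$ of $\cK(G)$ is a \emph{marked 3-manifold}: a closed connected
3-manifold $M$ with $G$-structure, containing the boundary connected sum of the handlebodies which
represent $X$ and $Y$. For discrete $G$, let $G_M\subset G$ be the holonomy group of $M$, and let
$\Omega_*(G_M)$ be the bordism groups of manifolds with $G_M$-structure.

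\begin{theorem}\label{bordism}
Let $G$ be discrete.
\begin{itemize}
\item[a)] A marked 3-manifold $M$ is the boundary of a morphism if and only if $[M]=0$ in
$\Omega_3(G_M)$.
\item[b)] Two morphisms $W,W':X\to Y$ are equal in $\partial^\star\cH(G)$ if and only if their
boundaries can be identified with one marked 3-manifold $M$ so that $[W\cup_M-W']=0$ in
$\Omega_4(G_M)$.
\end{itemize}
\end{theorem}

For example, $\Omega_3^{\rm Spin}=\Omega_3^{\Pin^-}=\Omega_4^{\Pin^-}=0$, and the K3 surface
generates $\Omega_4^{\rm Spin}$ \cite{KT}. So the based closed connected spin, or $\Pin^-$,
3-manifolds are exactly the closed morphisms of $\partial^\star\cH(G)$ modulo one relation, which
sets the punctured K3 surface equal to $\id_\one$.

In the unoriented case we obtain the whole cobordism category, including the surfaces which bound
no handlebody. Let $\Cob$ have as objects all compact connected surfaces with one parametrized
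boundary circle. Its morphisms $F\to F'$ are all compact connected 3-manifolds with boundary
$F\cup(S^1\times I)\cup F'$, up to diffeomorphism relative to the boundary.

\begin{theorem}\label{cob}
Let $\cM$ be the braided monoidal category generated by two objects $H$ and $P$ and by a ribbon
Hopf $O(1)$-algebra structure on $H_1=H$ and $H_\tau=P\ot P$, subject to {\rm(d1)} and
\begin{gather}
l\circ v=\id_\one,\qquad l\circ m\circ\Delta_\tau=\epsilon_\tau,\tag{d2--3}\\
(\epsilon_\tau\ot\id_P)(\id_P\ot L_\tau)=\id_P=(\id_P\ot\epsilon_\tau)(L_\tau\ot\id_P),\tag{m1}\\
\Delta_\tau=\id_P\ot L_\tau\ot\id_P,\qquad S_\tau=\gamma_{P,P}.\tag{m2--3}
\end{gather}
There is a braided monoidal equivalence $\cM\to\Cob$ which sends $H$ to the punctured torus and $P$
to the M\"obius band.
\end{theorem}

It is natural to ask whether the bound on the index of the handles can be removed as well. It
cannot, even if new objects are allowed. Let $\cW$ be the category defined like $\cK(O(1))$, but
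with all compact connected 3-manifolds with a square in the boundary as objects, and with all
compact connected 4-manifolds, up to diffeomorphism, as morphisms (see Section \ref{threesec}).

\begin{theorem}\label{three}
Take finitely many objects of $\cW$ and finitely many morphisms between products of them. Then
there is a closed orientable 4-manifold which, with a ball removed, is not a composition of products
of these morphisms, identities and braidings.
\end{theorem}

We sketch the proof of Theorem \ref{main}. A non-orientable manifold is not a branched covering of
$B^4$, so the method of \cite{BP1,BP2} is not available. We cut a handlebody along the cocores of
its 1-handles and open each attaching circle to an arc. What is left is a tangle in a ball, which
sees neither the non-orientability nor the holonomy. The oriented theorem applies to it. It remains
to follow a twist, a crossing and a cap through one handle, and the two new axioms come from the
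first two of these moves.

The language of arcs in handlebodies is that of Habiro \cite{Ha} and Habiro--Massuyeau \cite{HM}.
The normal form in the Appendix is close in spirit to those of \cite{Ha,BV}. The grading by paths
follows the idea of the Hopf crossed module algebras of \cite{SV}. The proof of Theorem
\ref{bordism} follows the plan of Kirby \cite{Ki} and Fenn--Rourke \cite{FR}, and (d3) is an
algebraic form of the $\mu$-move of \cite{FR}.

\bigskip
\centerline{\bf Comments and open questions}

\begin{itemize}
\item[a)] Twisted groups account for all tangential structures on 2-handlebodies. Let
$\xi:Z\to BO(4)$ be given, with $Z$ a connected CW complex. Write $Z\simeq B\Gamma$, with $\Gamma$
the realization of Kan's loop group. Let $G$ be the central extension of $\Gamma$ by $\{1,z\}$ with
class $w_2(\xi)$, and put $w=w_1(\xi)$. The classifying space of $G$-structures fibers over $Z$ with
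the 3-connected fiber $B{\rm Spin}(4)$, and $\xi$ provides a section. Hence $\xi$-structures and
$G$-structures correspond bijectively on relative 2-complexes.
\item[b)] The oriented theorem is used in our proof, in Lemma \ref{constants} only. We do not
reprove it, and we do not compare 2-deformation with diffeomorphism.
\item[c)] For general $G$, Theorem \ref{bordism} reaches only the 3-manifolds and surfaces which
bound. We do not give a presentation of the whole cobordism category with $G$-structures. For spin
structures it would have to involve the odd torus, in the role of the M\"obius band.
\item[d)] We do not claim that the axioms are independent.
\end{itemize}

\section*{Contents}
\noindent
1. Introduction\\
2. The category $\cK(G)$ of 2-handlebodies with $G$-structure\\
3. The universal ribbon Hopf algebra $\cH(G)$\\
4. From the algebra to handlebodies\\
5. From handlebodies to the algebra (proof of Theorem \ref{main})\\
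6. Three-manifolds (proofs of Theorems \ref{bordism} and \ref{cob})\\
7. Handles of index three (proof of Theorem \ref{three})\\
8. Appendix: proof of Lemma \ref{linear}

\section{The category $\cK(G)$ of 2-handlebodies with $G$-structure}\label{Ksec}

\begin{block}\label{structures}
We call $g\in G$ \emph{even} if $w(g)=1$ and \emph{odd} otherwise. Let $\Pin^+(n)$ be the double
cover of $O(n)$ in which reflections lift to involutions, and put
$$\widehat G_n=\{(A,g)\in\Pin^+(n)\times G:\det A=w(g)\}\big/\langle(-1,z)\rangle .$$
A \emph{$G$-structure} on an $n$-manifold is a principal $\widehat G_n$-bundle with an equivariant
map to the frame bundle. Fix a lift $r\in\Pin^+(4)$ of the reflection in the third coordinate.
Sending an even $g$ to $[1,g]$ and an odd $g$ to $[r,g]$ identifies $G$ with the subgroup of
$\widehat G_4$ lying over the identity and that reflection. A full rotation lifts to a path from
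$1$ to $z$.

Except in \ref{paths} and \ref{topological}, we assume that $G$ is discrete. Then paths of frames
lift uniquely.
\end{block}

\begin{block}
In the cube $I^3$, the coordinate $x_1$ runs to the right, $x_2$ is the depth, and $x_3$ runs
upwards. Let $B$ be the top face. Given a finite sequence $X=(g_1,\dots,g_k)$ in $G$, choose $2k$
disjoint strips $[a,b]\times I$ of equal width on the bottom face. Join the $(2i-1)$-th strip to the
$2i$-th by a 1-handle. Its product structure identifies the two feet by a reflection of $x_1$ if
$g_i$ is even, and by a translation if $g_i$ is odd. The result is a handlebody $V_X$ whose $i$-th
handle is orientable exactly when $g_i$ is even. It is the product of a surface with the depth
interval.

An \emph{arc system} in $V_X$ consists of $n$ disjoint framed arcs, the $j$-th of which joins the
$(2j-1)$-th and the $2j$-th of $2n$ points lined up from left to right on $B$. A framing is a normal
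vector field equal to $\partial/\partial x_2$ at the ends. The \emph{cores} of the handles, extended
vertically to $B$ and framed by $\partial/\partial x_2$, are an example.
\end{block}

\begin{block}\label{labels}
Give $V_X\times I$ a $G$-structure trivialized over the cube. Close a framed arc by a planar cap,
and run through the loop starting rightwards from the summit of the cap. The tangent vector, the
framing, a third vector tangent to $V_X$, and $\partial/\partial x_4$ form a path of frames. It
starts at the standard frame and ends at the standard frame or its reflection. Its lift from $1$
therefore ends at some $h\in G$. The \emph{label} of the arc is $zh$.

A trivial planar loop makes one full rotation. Hence the trivial arc has label $1$, and joining two
consecutive arcs by a cap multiplies their labels. A twist of the framing multiplies the label by
$z$, and parallel arcs have equal labels. The structure extends over a 2-handle attached along the
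closed arc if and only if the label is $1$. Finally, the structure is determined up to unique
isomorphism by the labels of the cores, and these are arbitrary. We always take them to be
$g_1,\dots,g_k$.

Let $\cB(G)$ be the category whose objects are the sequences $X$, and whose morphisms $X\to Y$ are
the isotopy classes of arc systems in $V_X$ with labels $Y$. By thickening the arcs, such a system is
the same as a structure-preserving embedding $V_Y\to V_X$ which is standard near $B$. This defines
the composition. The product is juxtaposition. For the trivial group, $\cB(G)$ is Habiro's category
of bottom tangles in handlebodies \cite{Ha,HM}, drawn upside down.
\end{block}

\begin{block}\label{tangles}
We read framed unoriented tangles in the cube from bottom to top, and compose them from right to
left. Let $s_i$ be the crossing in which the $i$-th strand passes in front of the $(i+1)$-th. Let
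$t_i$ be the twist of the $i$-th framing, with the sign for which $s_1^2t_1t_2$ is a full twist of
two strands. Let ${\cup}_i$ and ${\cap}_i$ create and annihilate the strands $i$ and $i+1$. Besides
planar isotopy and the braid relations, we use
\begin{equation}\label{isotopy}
\begin{gathered}
{\cap}_is_{i+1}s_i={\cap}_{i+1},\quad {\cap}_{i+1}s_is_{i+1}={\cap}_i,\quad
{\cap}_is_it_i={\cap}_i,\\
s_is_{i+1}{\cup}_i={\cup}_{i+1},\quad s_{i+1}s_i{\cup}_{i+1}={\cup}_i,\quad
t_is_i{\cup}_i={\cup}_i,
\end{gathered}
\end{equation}
and their mirror images.

Every arc system is isotopic to one of the form $U[n_1,\dots,n_k]$. This consists of a tangle $U$
in the cube and of $n_i$ parallel strands in the $i$-th handle, lying side by side at the same depth.
By general position with respect to the cocores, two such forms give isotopic systems if and only if
they are related by isotopies of $U$ and by pushing a twist, a crossing or a cap through a handle.
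This is the argument for the cube presentations of \cite{HM}; it takes place in collars of the
cocores, so orientability plays no role. For a handle with label $g$, and showing only the strands
involved, the three moves are
\begin{equation}\label{push}
t_1[1]=t_2^{w(g)}[1],\qquad s_1[2]=s_3^{w(g)}[2],\qquad {\cap}_1[2]={\cup}_1[0]={\cap}_3[2].
\end{equation}
The system $\gamma=s_2s_1s_3s_2[1,1]$ defines the braiding of $\cB(G)$.
\end{block}

\begin{block}\label{Kdef}
The category $\cK(G)$ has the same objects as $\cB(G)$. A morphism $X\to Y$ is represented by two
data. The first is a 4-manifold $W$ with $G$-structure, obtained from $V_X\times I$ by attaching 1-
and 2-handles on the side of $V_X\times1$. The second is a system of arcs with labels $Y$ in the new
upper boundary, ending on $B\times1$. These are taken up to isotopy of the arcs and
structure-preserving 2-deformations: isotopies of attaching maps, handle slides, and creations or
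cancellations of pairs of 1- and 2-handles. The arcs thicken to a copy of $V_Y$, along which
morphisms are composed. Taking $W=V_X\times I$ gives a functor $\cB(G)\to\cK(G)$, and the product
and the braiding extend to $\cK(G)$.

As in \cite[Section 2]{BP1}, extra 0-handles can be eliminated from a 2-deformation. In particular
the base of a closed morphism may be moved along any path in the boundary. For $G=O(1)$, the local
orientation at the base is thus irrelevant when $W$ is non-orientable.

Let $L_g:\emptyset\to(g)$ be $V_{(g)}\times I$, regarded as a ball with one 1-handle, with the core
as its arc. Let $l:(1)\to\emptyset$ be obtained by attaching a 2-handle along the closed core.

Given any morphism $W:X\to Y$, identify the union of $V_X\times I$ and the 1-handles with
$V_{X\ot Q}\times I$ for some sequence $Q$. Then \emph{open} each attaching circle to an arc, by
pulling it to $B$ along a band. This gives a \emph{presentation}
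\begin{equation}\label{presentation}
W=(\id_Y\ot l^{\ot q})\circ b\circ(\id_X\ot L_Q),
\end{equation}
where $b:X\ot Q\to Y\ot(1)^{\ot q}$ is an arc system and $L_Q$ is the product of the $L_g$ for $g$
in $Q$.
\end{block}

\section{The universal ribbon Hopf algebra $\cH(G)$}\label{Hsec}

\begin{block}
A \emph{Hopf $G$-algebra} in a strict braided monoidal category is a family of coalgebras
$(H_g,\Delta_g,\epsilon_g)$ with the following additional structure (cf.\ \cite{Vi} and
\cite[Section 5]{BP1}). There are an associative multiplication $m:H_g\ot H_h\to H_{gh}$ and a unit
$\eta:\one\to H_1$, both morphisms of coalgebras. There is an invertible antipode
$S:H_g\to H_{g^{-1}}$ with $m(S\ot\id)\Delta=\eta\epsilon=m(\id\ot S)\Delta$. As usual,
$Sm=m(S\ot S)\gamma$ and $\Delta S=(S\ot S)\gamma\Delta$.

The algebra is \emph{unimodular} if it comes with $l:H_1\to\one$ and $L_g:\one\to H_g$ such that
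\begin{gather}
(\id\ot l)\Delta_1=\eta\,l=(l\ot\id)\Delta_1,\tag{i1}\\
m(L_g\ot\id_h)=L_{gh}\,\epsilon_h,\qquad m(\id_g\ot L_h)=L_{gh}\,\epsilon_g,\tag{i2}\\
lL_1=\id_\one,\qquad lS=l,\qquad SL_g=L_{g^{-1}}.\tag{i3}
\end{gather}
For composites without braidings we sometimes use element notation, with $xy$ for the
multiplication and $x_{(1)}\ot x_{(2)}$ for the comultiplication.
\end{block}

\begin{block}\label{ribbon}
A unimodular Hopf $G$-algebra is \emph{ribbon} if it comes with $v,v^{-1}:\one\to H_z$ satisfying
the axioms (r1)--(r5) below. The first two are
\begin{gather}
vv^{-1}=v^{-1}v=\eta,\qquad \epsilon(v)=\id_\one,\qquad S(v)=v,\tag{r1}\\
xv=v^{w(g)}x\quad\text{on }H_g.\tag{r2}
\end{gather}
Put $\sigma=\sigma'\ot\sigma''=v^{-1}v_{(1)}\ot v^{-1}S(v_{(2)}):\one\to H_1\ot H_1$. It must be a
Hopf copairing:
\begin{equation}
\begin{gathered}
(\Delta\ot\id)\sigma=(\id\ot\id\ot m)(\id\ot\sigma\ot\id)\sigma,\qquad(\epsilon\ot\id)\sigma=\eta,\\
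(\id\ot\Delta)\sigma=(m\ot\id\ot\id)(\id\ot\sigma\ot\id)\sigma,\qquad(\id\ot\epsilon)\sigma=\eta.
\end{gathered}\tag{r3}
\end{equation}
Put $\mu(x\ot y)=x\sigma'\ot\sigma''y$. By (r3) and the antipode axiom $\mu$ is invertible, with
$$\mu^{-1}(x\ot y)=xS(\sigma')\ot\sigma''y=x\sigma'\ot S(\sigma'')y .$$
The next axiom depends on the parity:
\begin{equation}
\begin{aligned}
\mu\gamma^{-1}(v^{-1}x_{(1)}\ot v^{-1}x_{(2)})&=\Delta(v^{-1}x)&&\text{on $H_g$ for $g$ even},\\
\mu\gamma^{-1}(x_{(1)}\ot x_{(2)})&=\Delta(x)&&\text{on $H_g$ for $g$ odd}.
\end{aligned}\tag{r4}
\end{equation}
For a morphism $f$ between non-empty products of the $H_g$, define
\begin{align*}
\Theta_l^\pm f&=(m\ot\id)\circ(\id_{H_1}\ot f)\circ(\mu^{\pm1}(\eta\ot\id)\ot\id),\\
\Theta_r^\pm f&=(\id\ot m)\circ(f\ot\id_{H_1})\circ(\id\ot\mu^{\pm1}(\id\ot\eta)).
\end{align*}
For instance $(\Theta_l^+f)(x)=\sigma'f(\sigma''x)$. The last axiom is
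\begin{equation}
\gamma=\Theta_l^-\Theta_r^-(\mu\gamma^{-1}\mu)\quad\text{on every }H_g\ot H_h.\tag{r5}
\end{equation}

We let $\cH(G)$ be the strict braided monoidal category freely generated by a ribbon Hopf
$G$-algebra. The even case of (r4) is the axiom (r10) of \cite{BP1}, and (r5) is the axiom (r11)
there. Thus $\cH(\{1\})=\cH^r$, the ribbon morphism of \cite{BP1} being multiplication by $v$.
\end{block}

\begin{block}\label{paths}
If $G$ is not discrete, let $E$ be the group of homotopy classes of paths in $G$ starting at $1$.
To the definition above we add generators $u_e:\one\to H_{e(1)}$ for $e\in E$, and the relations
\begin{equation}
\begin{gathered}
u_1=\eta,\qquad u_eu_{e'}=u_{ee'},\qquad\Delta u_e=u_e\ot u_e,\qquad\epsilon(u_e)=\id_\one,\\
xu_e=u_{geg^{-1}}x\quad\text{on }H_g .
\end{gathered}\tag{u}
\end{equation}
\end{block}

The next lemma is known \cite{Ke,BP1}. We include its short proof.

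\begin{lemma}\label{dual}
On $H_g\ot H_g$ we have $lm(\id\ot S)=lm(S\ot\id)$. This form $\lambda$ and the coform $\Delta L_g$
make $H_g$ self-dual.
\end{lemma}

\begin{proof}
Call the two forms $\lambda$ and $\lambda'$. In the braided product algebra $H\ot H$ we have
$y\ot\eta=\Delta(y_{(1)})(\eta\ot Sy_{(2)})$. By (i2), it follows that
$\Delta(L_1)(y\ot\eta)=\Delta(L_g)(\eta\ot Sy)$. Applying $\id\ot l$ gives
$\id=(\id\ot\lambda)(\Delta L_g\ot\id)$. Symmetrically, $\id=(\lambda'\ot\id)(\id\ot\Delta L_g)$.
Hence both forms equal $(\lambda'\ot\lambda)(\id\ot\Delta L_g\ot\id)$.
\end{proof}

\section{From the algebra to handlebodies}

\begin{block}\label{images}
Let $\Delta^{(n)}:(g)\to(g,\dots,g)$ consist of $n$ copies of the core at different depths, each in
front of the preceding ones. We have $\Delta^{(n)}=D_n[n]$ for a braid $D_n$. Put
$\Delta=\Delta^{(2)}$ and $\epsilon=\Delta^{(0)}$. The full list of generators in $\cB(G)$ is
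\begin{gather*}
m={\cap}_2[1,1],\qquad\eta={\cup}_1,\qquad\epsilon=[0],\qquad v^{\pm1}=t_1^{\pm1}{\cup}_1,\\
\begin{aligned}
\Delta&=s_2s_3[2],&S&=t_1s_1[1]&&\text{for $g$ even},\\
\Delta&=s_2[2],&S&=s_1[1]&&\text{for $g$ odd}.
\end{aligned}
\end{gather*}
\end{block}

\begin{proposition}\label{Phi}
These arc systems satisfy the Hopf axioms and {\rm(r1)--(r5)} in $\cB(G)$. Together with $l$ and
$L_g$ they define a braided monoidal functor $\Phi:\cH(G)\to\cK(G)$ with $\Phi(H_g)=(g)$.
\end{proposition}

\begin{proof}
The algebra axioms are planar isotopies. The two sides of each coalgebra or bialgebra axiom consist
of the same planar arcs in the same order of depth, so they are isotopic inside the cube. By
(\ref{isotopy}) and the first two moves in (\ref{push}), for both parities,
\begin{equation}\label{antipode}
m(\id\ot S)\Delta={\cap}_3[2],\qquad m(S\ot\id)\Delta={\cap}_1[2].
\end{equation}
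The third move in (\ref{push}) now gives the antipode axiom. It also shows that $S$ has label
$g^{-1}$. The other labels are correct by \ref{labels}.

Axiom (r1) is immediate, and (r2) is the first move in (\ref{push}). Next,
$$\sigma=t_3s_3\,s_2s_3^3\,{\cup}_2{\cup}_1=t_3s_2^2s_3\,s_2s_3{\cup}_2{\cup}_1
=s_2^2\,{\cup}_3{\cup}_1 .$$
So $\sigma$ is a clasp and $\mu=s_2^2[1,1]$. The counit identities in (r3) follow. Moreover
$$(\Delta\ot\id)\sigma=s_2s_3\,s_4s_3^2s_4\,{\cup}_5{\cup}_2{\cup}_1
=s_4s_3^{-1}s_2^2s_3s_4\,{\cup}_3{\cup}_3{\cup}_1=s_4^2\,{\cup}_3\,\sigma,$$
which is the first identity in (r3). A half-turn about the vertical axis gives the remaining one.

We have $\mu\gamma^{-1}=s_2s_1^{-1}s_3^{-1}s_2^{-1}$. Hence the two sides of (r4) are
\begin{equation}\label{r4sides}
\begin{aligned}
&D_2\,s_1^{-1}s_3^{-1}t_1^{-1}t_2^{-1}[2]&&\text{and}\quad D_2\,s_1^{-2}t_1^{-1}t_2^{-1}[2]
&&\text{for $g$ even},\\
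&D_2\,s_1^{-1}s_3^{-1}[2]&&\text{and}\quad D_2[2]&&\text{for $g$ odd}.
\end{aligned}
\end{equation}
They agree by the second move in (\ref{push}).

For (r5) we use the equality of tangles
\begin{equation}\label{star}
\Theta_l^-(s_1^{-1})={\cap}_2s_3^{-1}s_2^{-2}{\cup}_1={\cap}_3s_2^{-1}{\cup}_1=s_1 .
\end{equation}
A half-turn gives $\Theta_r^-(s_1^{-1})=s_1$. Now $\mu\gamma^{-1}\mu=s_2s_1^{-1}s_3^{-1}s_2$, and the
operations $\Theta$ do not touch the two middle ends. So the right side of (r5) is
$s_2s_1s_3s_2=\gamma$. Notice that this is an equality of tangles, with no use of (\ref{push}).

Finally, (i1) slides an arc over a 2-handle to which it is parallel, and (i2) slides a foot of a
1-handle over another handle. The identities (i3) cancel a pair of handles, reverse an attaching
circle, and exchange the feet of a 1-handle.
\end{proof}

\section{From handlebodies to the algebra}

A \emph{word} is a formal composition of products of generators, identities and braidings. It is
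\emph{plain} if it contains no $l$ and no $L_g$. A plain word has a value in $\cH(G)$, and it
represents an arc system. A \emph{constant} is a plain word with source $\one$.

\begin{lemma}\label{constants}
Every arc system in the cube is represented by a constant. Two constants which represent the same
system are equal in $\cH(G)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1]{Ha}, every arc system in the cube is obtained from $\eta$, $v^{\pm1}$ and the
clasps $\mu^{\pm1}(\eta\ot\eta)$ by juxtaposition, braiding and multiplication. This is the first
statement.

For the trivial group we use the theorem of \cite{BP2}, reproved in \cite{BBDP}: the functor from
$\cH^r$ to Kirby tangles modulo 2-deformations is an equivalence. This functor sends a constant to
its arc system, regarded as a Kirby tangle without closed components. The second statement follows
in this case.

In general, the labels in a constant lie in $\{1,z\}$ and are determined by the unlabeled word. If
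$z=1$, then $H_1$ satisfies the axioms of $\cH^r$ and we are done. Otherwise, embed $\cH(G)$
faithfully in its $\mathbb Z$-linearization with formal direct sums. There $H_1\oplus H_z$ satisfies
the axioms of $\cH^r$, with integral $L_1+L_z$ and with $l$ extended by zero on $H_z$. The value of
an unlabeled constant in this algebra has exactly one non-zero component, which is the labeled
constant. So the statement follows from the case of the trivial group.
\end{proof}

Put $T=v^{-1}S$ on even components and $T=S$ on odd ones, so that $T$ represents $s_1[1]$. A
\emph{linear word} is made of $\gamma^{\pm1}$, $m$, $T^{\pm1}$, identities and constants. A linear
word $F$ has an associated tangle $\langle F\rangle$, obtained by composing those of its letters,
and it represents $\langle F\rangle[1,\dots,1]$. Call a tangle $U$ \emph{simple} if $U[1,\dots,1]$
is an arc system.

\begin{lemma}\label{linear}
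Fix the labels of the source. Every simple tangle $U$ equals $\langle F\rangle$ for some linear word
$F$. The value $\psi(U)$ of $F$ in $\cH(G)$ depends only on $U$.
\end{lemma}

The proof is in the Appendix. The lemma implies that $\psi$ preserves compositions and products.

\begin{proposition}\label{PsiB}
There is a braided monoidal functor $\Psi:\cB(G)\to\cH(G)$ which sends the arc system represented by
a plain word to the value of that word. Every arc system is so represented.
\end{proposition}

\begin{proof}
Since each $D_n$ is a braid, a system $a=U[n_1,\dots,n_k]$ can be written as
$$a=U'[1,\dots,1]\circ(\Delta^{(n_1)}\ot\dots\ot\Delta^{(n_k)}),\qquad
U'=U\circ(D_{n_1}\ot\dots\ot D_{n_k})^{-1}.$$
The tangle $U'$ is simple, so $a$ is represented by a plain word. We put
$$\Psi(a)=\psi(U')\circ(\Delta^{(n_1)}\ot\dots\ot\Delta^{(n_k)}),$$
where $\Delta^{(n)}$ now denotes the iterated comultiplication.

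We must check the moves (\ref{push}). The identity
$\Delta^{(n+1)}=(\id\ot\Delta\ot\id)\Delta^{(n)}$ holds in $\cH(G)$, and in $\cB(G)$ it is an
isotopy inside the cube. A crossing or a cap between two adjacent strands at a foot can therefore be
slid along these strands into that copy of $\Delta$. Since $\psi$ preserves compositions, it is
enough to treat the moves with no other strands present.

The twist move is (r2). For the crossing move, write the two sides of (r4) as $F\Delta$ and
$F'\Delta$. Here $F'$ is the identity for odd $g$, and left multiplication by the constant
$\Delta v^{-1}$ in $H\ot H$ for even $g$. Both $F$ and $F'$ are invertible linear words. By
(\ref{r4sides}), the word $R=F^{-1}F'$ satisfies
$$\langle R\rangle D_2=D_2\,s_1^{-w(g)}s_3 .$$
So the crossing move inserts $R^{\pm1}$ above $\Delta$, and $R\Delta=\Delta$ in $\cH(G)$ by (r4).
With these two moves available, (\ref{antipode}) reduces the cap moves to the antipode axiom. Thus
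$\Psi(a)$ is well defined.

Now take any plain word. Using the Hopf axioms, push every $\Delta$ and $\epsilon$ down until it
reaches the source or a constant, and then express $S^{\pm1}$ through $T^{\pm1}$. The word becomes a
linear word composed with iterated comultiplications. Its value is unchanged, and so is its arc
system by Proposition \ref{Phi}. Hence $\Psi$ sends this arc system to the value of the word. It
follows that $\Psi$ is a braided monoidal functor.
\end{proof}

\begin{proposition}\label{PsiK}
For a morphism $W$ of $\cK(G)$, the morphism
$$\Psi(W)=(\id_Y\ot l^{\ot q})\circ\Psi(b)\circ(\id_X\ot L_Q)$$
of $\cH(G)$ does not depend on the presentation {\rm(\ref{presentation})}.
\end{proposition}

\begin{proof}
We examine the choices made in a presentation, and the elementary 2-deformations.

\smallskip
a) \emph{Opening the attaching circles.} Their order is irrelevant, by naturality of the braiding. A
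half-twist in a band composes the arc with $S^{\pm1}$, and $lS=l$. By general position it remains to
compare two disjoint bands for one circle, with adjacent ends on $B$.

Open the circle along both. This gives a tangle $Z$ in $V_{X\ot Q}$, in which the circle contributes
four consecutive ends, and the two presentations are ${\cap}_3Z$ and ${\cap}_1Z$. After a half-twist
we may assume that $Z$ joins the first end to the third and the second to the fourth. Then $b'=s_2Z$
is an arc system, and by (\ref{isotopy})
$${\cap}_3Z=m(\id\ot T)\circ b',\qquad {\cap}_1Z=m(T\ot\id)\circ b'.$$
The two arcs have the same parity. So $lm(\id\ot T)=lm(T\ot\id)$, by Lemma \ref{dual} and
(r1)--(r2).

\smallskip
b) \emph{Isotopy of the circles and arcs.} The upper boundary of the 1-handlebody is $V_{X\ot Q}$
with 3-dimensional 2-handles attached along the meridians of the handles in $Q$. An isotopy in it is
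composed of isotopies in $V_{X\ot Q}$ and band sums with these meridians.

For such a band sum, push a finger of the strand along the band until it reaches the foot of the
handle. Let the tip of the finger run over an auxiliary handle with label $1$, and call the resulting
system $b'$. The systems before and after the band sum are obtained by precomposing $b'$ with
$\eta\ot\id$ and with $\mu^{\pm1}(\eta\ot\id)$. By (i2) and (r3),
$\mu^{\pm1}(\eta\ot L_g)=\eta\ot L_g$.

\smallskip
c) \emph{Sliding a circle or an arc over a 2-handle.} Let $K$ be the attaching circle of that
handle, placed last. Isotope the middle of the sliding band to $B$. By a), we may open $K$ parallel
to the half of the band which leads to $K$. Push a finger of the sliding strand along the other half,
and cut its tip. After a braid on the ends other than those of $K$, this gives an arc system $b'$.

To perform the slide, apply $\Delta$ to $K$, undo the braid, and join the ends of the finger to the
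first copy of $K$ by two nested caps. If $\eta\ot\id$ is used in place of $\Delta$, the same
operation restores $b$. So the two systems are
$$(U\ot\id)(\id\ot\Delta)\,b'\qquad\text{and}\qquad(U\ot\id)(\id\ot\eta\ot\id)\,b'$$
for one arc system $U$. After composing with $l$ on the last factor, they agree by (i1).

\smallskip
d) \emph{Moving the 1-handles.} The identification with $V_{X\ot Q}\times I$ is made by ordering the
1-handles and their feet, and moving the feet to standard positions. The feet are framed points in a
3-manifold, so their motion is determined up to homotopy by the path of each foot in the frame
bundle. Hence a change of these choices, or an isotopy or slide of 1-handles, is composed of four
operations and their inverses. These are transposing two handles, exchanging the feet of a handle,
twisting a foot, and sliding a foot over another handle.

They replace $b$ by $b\circ f$, where $f$ is respectively $\gamma$, $S$, multiplication by $v$, and
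$(\id\ot m)(\Delta\ot\id)$. In the last case the two handles are first braided next to each other,
and the second factor is the moving handle. In each case
$f\circ(\id_X\ot L_{Q'})=\id_X\ot L_Q$ in $\cH(G)$, by naturality, (i2) and (i3).

\smallskip
e) \emph{Creating or cancelling a pair.} By the previous steps the pair may be put in a small ball
disjoint from everything else. There it contributes the factor $lL_1=\id_\one$.
\end{proof}

\begin{block}\label{discrete}
\emph{Proof of Theorem \ref{main} for discrete $G$.} Presentations of two morphisms give a
presentation of their composition or product, by moving all the $L_g$ to the bottom right and all the
$l$ to the top right. This uses only naturality of the braiding. Hence $\Psi:\cK(G)\to\cH(G)$ is a
braided monoidal functor. We have $\Phi\Psi=\id$ by (\ref{presentation}) and Proposition \ref{PsiB}.
The composite $\Psi\Phi$ fixes every generator, so it is the identity too. \qed
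\end{block}

\begin{block}\label{topological}
\emph{Proof of Theorem \ref{main} in general.} Let $G^\delta$ be $G$ with the discrete topology.
Give $V_X\times I$ the $G$-structure induced by its $G^\delta$-structure. In the definitions of
$\cB(G)$ and $\cK(G)$, the embedding of $V_Y$ now comes with an isomorphism of structures. This is
the identity over the cube, and it is taken up to homotopy.

Let $a$ be an arc system in $V_X$ with $G^\delta$-labels $h_j$, and let $Y=(g_1,\dots,g_n)$. In the
flat trivializations along the $j$-th arc, an isomorphism of structures is a path in $G$ from $1$ to
$g_jh_j^{-1}$. Its class $e_j\in E$ is constant during an isotopy. Thus a morphism of $\cB(G)$ is
precisely a tuple $(a;e_1,\dots,e_n)$.

Put $u_e=(\eta;e)$. A path can be concentrated near one point of an arc. Consecutive paths multiply,
doubling the arc doubles the path, and moving the point along an arc with label $g$ conjugates the
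path by $g$. These are the relations (u), so $\Phi$ is defined.

Let $\Psi(a;e_1,\dots,e_n)$ be $\Psi(a)$ followed by left multiplication by $u_{e_j}$ on the $j$-th
factor. By (u) and the Hopf axioms, the $u_e$ in any plain word can be moved to the left ends of the
outputs. So Proposition \ref{PsiB} still holds.

A $G$-structure on the 1-handlebody is isomorphic, relative to $V_X$, to that of some
$V_{X\ot Q}\times I$. Two choices differ by multiplying the factors of $Q$ by elements $u_e$, and
$u_eL_g=L_{e(1)g}$ by (i2). Once this choice and the bands are fixed, the paths on the opened circles
are determined, because a 2-handle is contractible. In each of the steps a)--e), the move takes place
in a piece whose structure is induced from $G^\delta$, and the paths can be carried by the factor
$b'$ (or $b$) outside that piece. Hence the same formulas prove Proposition \ref{PsiK}, and
\ref{discrete} applies unchanged. \qed
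\end{block}

\section{Three-manifolds}

Throughout this section $G$ is discrete, and we identify $\cH(G)$ with $\cK(G)$. The \emph{holonomy
group} $G_M$ of a marked 3-manifold $M$ is the set of labels of its based framed loops. It contains
$z$, and the structure of $M$ reduces to $G_M$. If $M$ bounds a morphism $W$, then
$\pi_1M\to\pi_1W$ is onto. So $W$ is a $G_M$-manifold, and its structure is determined by that
of $M$.

\begin{block}\label{trading}
The relation (d1) replaces a 1-handle with label $1$ by a 2-handle attached along a 0-framed unknot.
This is a surgery on a circle with label $1$. It preserves the marked boundary and the bordism class
relative to the boundary.

From (d1), (i2) and (i3) we get $(l\ot l)\mu(\eta\ot\id)=\epsilon$. So in $\partial^\star\cH(G)$ we
may add or delete a 2-handle together with a second one attached along its 0-framed meridian. We call
these two handles a \emph{meridian pair}.

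Conversely, any family of disjoint circles in the interior of a morphism $W$ can be isotoped into a
collar of the boundary. Surgery on them, compatible with the structure, then amounts to adding
meridian pairs \cite[Chapter 5]{GS}.
\end{block}

\begin{lemma}\label{replace}
Let $Z$ be a compact connected $G_M$-manifold bounded by a marked 3-manifold $M$. Then $Z$
determines a morphism $[Z]$ of $\partial^\star\cH(G)$ with boundary $M$. It depends only on the
diffeomorphism class of $Z$ relative to $M$, and $[W]=W$ for every morphism $W$.
\end{lemma}

\begin{proof}
Decompose $Z$, relative to $V_X$, into handles of indices 1, 2 and 3. Let $Z_2$ be the part below
the 3-handles, and let $\Sigma_1,\dots,\Sigma_k\subset\Bd Z_2$ be their attaching spheres. Then
$\Bd Z_2$ is obtained from $M$ by surgery on $k$ pairs of points.

Choose disjoint framed circles $c_i$, away from the marking, such that $c_i$ meets $\Sigma_i$ once
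and misses the other spheres. All labels lie in $G_M$. So after adding to $c_i$ a suitable loop of
$M$, we may assume that its label is $1$. Attach 2-handles along the $c_i$ in place of the 3-handles.
This undoes the $k$ surgeries and gives a morphism with boundary $M$. Let $[Z]$ be its class.

Let $c_1'$ be another choice for $c_1$, disjoint from all the $c_i$. Add a meridian pair along
$c_1'$. The meridians of $c_1$ and $c_1'$ are isotopic across the twice punctured sphere $\Sigma_1$.
So we can now delete a meridian pair along $c_1$. Hence $[Z]$ does not depend on the circles.

By Cerf theory \cite{Ce,Ki}, two such decompositions of $Z$ are related by isotopies, slides, and
creations or cancellations of pairs of indices $(1,2)$ and $(2,3)$. The circles can be carried along
any isotopy and any 2-deformation of $Z_2$. If $\Sigma_1$ slides over $\Sigma_2$, the new $\Sigma_1$
meets both $c_1$ and $c_2$ once. Sliding $c_2$ over $c_1$, along an arc in this sphere, gives
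admissible circles again. A new $(2,3)$-pair adds a 0-framed unknot. We may take its meridian as the
new circle, and the two form a meridian pair. So $[Z]$ does not depend on the decomposition.
\end{proof}

\begin{block}
\emph{Proof of Theorem \ref{bordism}.} Part a) follows from Lemma \ref{replace} and the opening
remarks of this section. The ``only if'' part of b) follows from \ref{trading}.

Conversely, let $N$ be a connected 5-dimensional $G_M$-bordism from $W$ to $W'$ relative to $M$. For
each of finitely many generators $a$ of $\pi_1N$, choose $a'\in\pi_1M$ with the same holonomy modulo
$z$. The loop $a^{-1}a'$ preserves orientation, and it can be framed so that the structure extends
over the surgery on it. After these surgeries $\pi_1M\to\pi_1N$ is onto.

The pairs $(N,W)$ and $(N,W')$ are now 1-connected. So 1-handles can be traded for 3-handles, and
4-handles for 2-handles \cite{Wa}, and $N$ has a decomposition with handles of indices 2 and 3 only.
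Its middle level $Z$ is obtained from each of $W$ and $W'$ by surgery on circles. By \ref{trading}
and Lemma \ref{replace}, $W=[Z]=W'$ in $\partial^\star\cH(G)$. \qed
\end{block}

\medskip

From now on $G=O(1)$. Let $F_X$ be the closure of $\Bd V_X-B$. Removing the marking from the
boundary of a morphism $W:X\to Y$ leaves a cobordism $\partial W:F_X\to F_Y$. This defines a braided
monoidal functor $\partial:\cH(O(1))\to\Cob$. Let $\partial\cH$ be the quotient of $\cH(O(1))$ by
(d1)--(d3).

\begin{proposition}\label{even}
The functor $\partial$ induces a fully faithful functor $\partial\cH\to\Cob$.
\end{proposition}

\begin{proof}
The functor respects (d1) by \ref{trading}. It respects (d2) because $lv$ is a punctured
$\pm\mathbb CP^2$.

For (d3), write $V_{(\tau)}=\Sigma\times I$, where $\Sigma$ is a M\"obius band. The morphism
$lm\Delta_\tau$ attaches a 2-handle along ${\cap}_1{\cap}_2s_2[2]$. This circle is parallel to
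$\Bd\Sigma$, and its framing differs by one from the depth direction. It is therefore parallel to a
curve on $F_{(\tau)}$ which bounds a M\"obius band, with framing $\pm1$ relative to the surface. The
surgery changes the boundary parametrization by a Dehn twist along that curve. This twist is isotopic
to the identity, because the M\"obius band has trivial mapping class group relative to its boundary
\cite{Ep}. So $\partial$ respects (d3).

A cobordism $F_X\to F_Y$, closed up by the handlebodies, is a marked 3-manifold $M$. The group $G_M$
is trivial if $M$ is orientable, and equals $O(1)$ otherwise. Both the oriented and the unoriented
bordism groups vanish in dimension 3. By Theorem \ref{bordism}~a), the functor is full.

Suppose that $\partial W=\partial W'$. By Theorem \ref{bordism}~b), it suffices to make
$[W\cup_M-W']$ vanish by using (d2) and (d3). If $M$ is orientable, the class is detected by the
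signature, and we multiply $W$ or $W'$ by copies of $lv$.

If $M$ is non-orientable, the class lies in $\mathfrak N_4\cong\mathbb Z_2^2$ and is detected by
$w_1^4$ and the parity of $\chi$. Choosing an odd arc, we can write
$W=(\id\ot\epsilon_\tau)\circ W_1$. Applying (d3) changes the class by that of the closed manifold
$R$ obtained by gluing $lm\Delta_\tau$ to $\epsilon_\tau$ along their whole boundaries.

The first piece of $R$ is homotopy equivalent to $\mathbb RP^2$, and the second adds one 3-handle and
one 4-handle. Hence $\pi_1R=\mathbb Z_2$ and $\chi(R)=1$, so $H^2(R;\mathbb Z_2)=\mathbb Z_2$. This
group is generated by $w_1^2$, as one sees on $\mathbb RP^2$. Poincar\'e duality gives
$w_1^4\neq0$. So we can correct $w_1^4$ by (d3), and then $\chi$ by (d2).
\end{proof}

\begin{lemma}\label{moebius}
Let $P$ be the M\"obius band. There is an identification $F_{(\tau)}=P\ot P$ for which
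{\rm(m1)--(m3)} hold in $\Cob$.
\end{lemma}

\begin{proof}
The real blow-up of the cube along an unframed tangle replaces each normal disk by a M\"obius band.
This defines a braided monoidal functor from tangles to $\Cob$ which sends a point to $P$. It suffices
to show that $\partial\epsilon_\tau$, $\partial L_\tau$, $\partial\Delta_\tau$ and $\partial S_\tau$
are the blow-ups of ${\cap}_1$, ${\cup}_1$, ${\cup}_2$ and $s_1$.

The handlebody $V=V_{(\tau)}=\Sigma\times I$ is the blow-up of a ball along a segment in the depth
direction. The surface $F_{(\tau)}$ is the sum of the back and the front copies of $\Sigma$. We
identify it with $P\ot P$ by moving the back copy to the left and the front copy to the right, as in
the definition of $\Delta$.

The cobordisms $\partial\epsilon_\tau$ and $\partial L_\tau$ are solid Klein bottles, as are the
blow-ups of the cap and the cup. They agree because every diffeomorphism of the Klein bottle extends
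over the solid Klein bottle. Indeed, the meridian is the only two-sided non-separating curve up to
isotopy \cite{Li}.

The system $\Delta_\tau$ embeds two copies of $V$ as slabs $\Sigma'\times I_1$ and
$\Sigma'\times I_2$ joined near $B$, where $\Sigma'\subset\Sigma$ is slightly smaller. Before blowing
up, their complement is a product $D^2\times I$ which meets the segment in three arcs. These form a
planar tangle, lying in the vertical plane through the segment. The two outer arcs join the source to
the target, and the middle one joins the two slabs. So this tangle is ${\cup}_2$.

Finally, apply to $V$ the half-turn about the vertical axis, and undo it in a collar of $B$. This
gives the core the crossing $s_1$ and a positive half-twist at each end. The two half-twists cancel
through the odd handle, so this diffeomorphism is $S_\tau$. On $F_{(\tau)}$ it exchanges the two
M\"obius bands by a half-turn in the sense of the braiding. It therefore differs from $\gamma_{P,P}$
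only by mapping classes of $P$, which are trivial.
\end{proof}

\begin{block}
\emph{Proof of Theorem \ref{cob}.} By Lemma \ref{moebius}, the functor of Proposition \ref{even}
factors as $\partial\cH\to\cM\to\Cob$. The second functor is essentially surjective, by the
classification of surfaces.

The objects $H$ and $P$ are self-dual, by Lemma \ref{dual} and (m1). So it is enough to compare
morphisms with target $\one$. If the source has an odd number of factors $P$, there are none in either
category: the generators of $\cM$ preserve this parity, and the boundary of a 3-manifold has even
Euler characteristic. Otherwise the source is isomorphic to some $A=P^{\ot2k}\ot H^{\ot n}$, which
comes from $\partial\cH$. By Proposition \ref{even}, it only remains to prove that
$\partial\cH\to\cM$ is full.

Call a morphism \emph{good} if it comes from $\partial\cH$. After conjugating each generator by
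braidings, a morphism between objects of the form $A$ is a composition of good morphisms and braids
$A\to A$. These braids are generated by crossings of two factors $H$, crossings of two factors $P$,
and the double braiding of the last $P$ with the first $H$. The crossings of two factors $H$ are good.
By (m3), so are the crossings $s_{2i-1}$ of two factors $P$.

By (m1) and (m2), the form $\lambda$ of Lemma \ref{dual} on $H_\tau\ot H_\tau$ consists of two nested
copies of $\epsilon_\tau$. Hence
$$\nabla=\id_P\ot\epsilon_\tau\ot\id_P=(\id\ot\lambda)(\Delta_\tau\ot\id)$$
is good. The identity $s_1={\cap}_3s_2^{-1}{\cup}_1$ holds for $P$, by (m1) and naturality. It gives
$$\id_P\ot\gamma_{P,P}\ot\id_P=(\id\ot\nabla)(\id\ot S_\tau^{-1}\ot\id)(\Delta_\tau\ot\id),$$
where the unmarked identities are those of $H_\tau$. So all crossings of two factors $P$ are good.

Finally put $\omega_C=\id_P\ot\gamma_{C,P}\gamma_{P,C}$, which is natural in $C$. We have just seen
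that it is good for $C=P^{\ot4}$. The morphism $(\id\ot m)(\Delta_\tau\ot\id)$ is an isomorphism
$H_\tau\ot H\to H_\tau\ot H_\tau$ in $\partial\cH$. So $\omega_{H_\tau\ot H}$ is good too. By
naturality and (m1),
$$\omega_H=(\nabla\ot\id_H)\circ\omega_{H_\tau\ot H}\circ(\id_{H_\tau}\ot L_\tau\ot\id_H).$$
Thus $\omega_H$ is good, and the proof is complete. \qed
\end{block}

\section{Handles of index three}\label{threesec}

An object of $\cW$ is a compact connected 3-manifold $V$ with a square $B\subset\Bd V$. A morphism
$V\to V'$ is a compact connected 4-manifold whose boundary contains $V\cup(B\times I)\cup V'$, up to
diffeomorphism relative to this part. Composition is gluing along $V'$. The product is boundary
connected sum along the base, and the braiding exchanges the summands, as in $\cK(G)$.

\begin{block}
\emph{Proof of Theorem \ref{three}.} Let $k$ bound the number of generators of the fundamental groups
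of the given objects and morphisms. There is a closed orientable hyperbolic 3-manifold $N$ such that
every subgroup of $\pi_1N$ generated by $k$ elements is free \cite{BDo}.

Let $W$ be a closed morphism described by a diagram in the given generators. Up to homotopy, $W$ is
built as follows. Take the wedge of the manifolds $W_i$ at the vertices of the diagram. For each edge,
labeled by an object $V_j$, attach the reduced cylinder of $V_j$ along its two inclusions.

Let $f:W\to N$ be a based map. The images of $\pi_1W_i$ and $\pi_1V_j$ in $\pi_1N$ are free. Replace
each $W_i$ and $V_j$ by a wedge of circles whose fundamental group is that image. Realize the
inclusions of these groups by cellular maps, and glue in the same way. This gives a 2-complex $K$.

All the wedges and $N$ are aspherical, so there are maps $W\to K\to N$ whose composite agrees with $f$
on every $\pi_1W_i$. These groups generate $\pi_1W$, so the composite is homotopic to $f$. Hence $f$
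vanishes on $H_3(W)$.

On the other hand, the projection to $N$ of $N\times S^1$ with a ball removed is onto on $H_3$. So
this manifold is not of the form $W$. \qed
\end{block}

\section{Appendix: proof of Lemma \ref{linear}}

\begin{block}
Call a relation between linear words \emph{safe} if it holds both in $\cH(G)$ and for the associated
tangles. The braid axioms, associativity and the unit axiom are safe. By Lemma \ref{constants}, so is
the replacement of a constant by another with the same tangle. We claim that the following are safe
too:
\begin{gather}
T^{\pm1}m=m\,(T^{\pm1}\ot v^{\pm1}T^{\pm1})\,\gamma^{\pm1},\tag{a1}\\
T^{\pm1}=\Theta_l^\mp(T^{\mp1}),\tag{a2}\\
\gamma^{\pm1}=\Theta_l^\mp\Theta_r^\mp(\mu^{\pm1}\gamma^{\mp1}\mu^{\pm1}).\tag{a3}
\end{gather}

In $\cH(G)$, relation (a1) follows from $Sm=m(S\ot S)\gamma$ and (r1)--(r2), in each of the four
cases of parity. For tangles, $s_1s_3\gamma=s_1s_2s_3s_2s_1s_2$. So (\ref{isotopy}) gives
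${\cap}_2s_1s_3\gamma=s_1{\cap}_2s_2$, and the factor $v$ removes the kink. The lower sign is the
mirror image.

The operations $\Theta^+$ and $\Theta^-$ on the same side are mutually inverse, because
$\mu^{\mp1}\mu^{\pm1}(\eta\ot\eta)=\eta\ot\eta$. They also commute with composition with
$\mu^{\pm1}$. So in (a2) and (a3) the lower signs follow from the upper ones. Relation (a3) with the
upper sign is (r5), which we checked for tangles in Proposition \ref{Phi}. Relation (a2) for tangles
is (\ref{star}).

To prove (a2) in $\cH(G)$, recall that $m(\id\ot S^{-1})\gamma^{-1}\Delta=\eta\epsilon$. Applying
$m(\id\ot S^{-1})\mu^{-1}$ to (r4) gives
$$x_{(1)}\cdot(\Theta_l^-S^{-1})(x_{(2)})=
\begin{cases}\epsilon(x)\,v^{-2}&\text{for $g$ even},\\ \epsilon(x)\,\eta&\text{for $g$ odd}.\end{cases}$$
Take the convolution product with $S$ on the left. We get $\Theta_l^-S^{-1}=v^{-2}S$ in the first
case and $\Theta_l^-S^{-1}=S$ in the second. Both say that $\Theta_l^-T^{-1}=T$.
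\end{block}

\begin{block}
A simple tangle with $k$ inputs and $n$ outputs has a \emph{pattern} $\pi$. This records which inputs
lie on each output arc, in which order, and in which direction. For each pattern fix a braid $b_\pi$,
made of $\gamma^{\pm1}$, which sorts the inputs into this order. Let $T_\pi$ apply $T$ to the inputs
traversed backwards.

For a constant $C$ with $k+n$ outputs, define a linear word $N_\pi(C)$ as follows. Apply $b_\pi T_\pi$
to the inputs. Shuffle the outputs of $C$ between them, passing behind and keeping their order. Then
multiply, so that each output is an alternating product $c\,x\,c\cdots x\,c$ of outputs of $C$ and
inputs.

Up to the braid $\langle b_\pi T_\pi\rangle$, the tangle $\langle N_\pi(C)\rangle$ is obtained from
$\langle C\rangle$ by bending $2k$ of its ends down in front of it. Bending them back inverts this
operation. So $\langle C\rangle\mapsto\langle N_\pi(C)\rangle$ is a bijection from systems of $k+n$
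arcs in the cube to simple tangles with pattern $\pi$. In view of Lemma \ref{constants}, Lemma
\ref{linear} will follow once every linear word is brought to a form $N_\pi(C)$ by safe relations.
\end{block}

\begin{block}
By (a1) and the braid axioms, and by induction on its length, a linear word can be brought to the form
\begin{equation}\label{prenormal}
M\circ b\circ(T^{a_1}\ot\dots\ot T^{a_k}\ot C).
\end{equation}
Here $C$ is a constant, $b$ is a braid, and $M$ is a product of iterated multiplications. The exponent
$a_i$ is the sum of the exponents of $T$ on the path from the $i$-th input to the top. By (a2) we may
replace any $T$ by $T^{-1}$, or conversely, at the cost of new constants and multiplications. So we may
assume that each $a_i$ is $0$ or $1$. These exponents then give $T_\pi$.

Call a strand \emph{variable} if it comes from an input, and \emph{constant} otherwise. Relation (a3)
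changes one crossing. It adds only constants and multiplications, and no other crossing involving a
variable strand.

The variable strands of $b$ form a braid with the same permutation as $b_\pi$, so the two braids differ
by crossing changes. Perform these by (a3) and return to the form (\ref{prenormal}). Now
$b=b'\circ(b_\pi\ot\id)$, where the variable strands of $b'$ form the trivial braid. Hence $b'$ has a
diagram in which no two variable strands cross.

In this diagram, apply (a3) wherever a constant strand passes in front of a variable one. Afterwards
the variable strands are parallel, and they are in front at all their crossings. Slide the new
multiplications up along them. Each constant strand that is dragged along stays next to its own
variable strand, so it crosses no other variable strand.

The whole constant part now lies behind the variable strands, and it can be collected into a single
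constant. Finally, multiply together consecutive outputs of this constant which belong to the same
product, and insert $\eta$ where an output is missing. The result has the form $N_\pi(C)$. \qed
\end{block}

\end{document}
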